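\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{numbered}[lemma]{$\!\!$}
\newenvironment{para}[1]{\begin{numbered}{\bfseries #1}}{\end{numbered}}

\newcommand{\MI}{\mathbf{MI}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QSym}{\mathrm{QSym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\simp}{\mathbf{\Delta}}

\title[The Hopf algebra of M\"obius intervals]{Universality and rigidity of the Hopf algebra of M\"obius intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'alvez-Carrillo, Kock and Tonks proved that M\"obius intervals form a M\"obius decomposition space, to which every other one maps. The induced homomorphism to the Hopf algebra of intervals is usually far from injective. We show that for every M\"obius decomposition space with countably many edges there is another homomorphism, still sending edges to intervals, which separates all edges of length at least two. This is best possible, and we prove the corresponding best possible statement for bialgebras. In particular the Hopf algebras of simple graphs, of rooted trees and of Fa\`a di Bruno are, with their usual bases, Hopf subalgebras spanned by intervals. The discrete intervals of Lawvere and Menni behave in the opposite way. Their coalgebra has no basis-preserving endomorphism but the identity, and it essentially determines its decomposition space among those with discrete intervals. Finally, when the basis is forgotten, the Lawvere--Menni Hopf algebra is isomorphic over $\Z$ to that of quasisymmetric functions, compatibly with zeta and M\"obius functions.
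\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Background and motivation}

The M\"obius function of an interval depends only on its isomorphism type. Lawvere and Menni~\cite{LM} express this by means of a Hopf algebra $\LL$, spanned by the M\"obius categories with an initial and a terminal object. The main theorem of G\'alvez-Carrillo, Kock and Tonks~\cite{GKT,GKT3} lifts the construction to homotopy theory. M\"obius intervals, now allowed to be $\infty$-categories, are the edges of a M\"obius decomposition space $\MI$, and every M\"obius decomposition space $X$ has a conservative ULF (cULF) map to $\MI$, unique up to homotopy. This classifying map induces a homomorphism from the incidence coalgebra $C(X)$ to $\HH:=C(\MI)$. The homomorphism is \emph{based}: it takes basis elements to basis elements. For this reason it pulls the universal M\"obius function back to that of $X$.

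In this paper we strengthen both the universality of $\HH$ and the statement that the coalgebra of intervals comes from a decomposition space.

The classifying map sees little of $C(X)$. It sends every graph on $n$ vertices to the same Boolean lattice, and by uniqueness no cULF map does better. Our main theorem says that $\HH$ is nevertheless universal in the sense of \emph{containing} the incidence coalgebras and bialgebras, together with their bases. There are some evident obstructions: $\HH$ is commutative, its basis is countable, and it has only one interval of length $0$ and one of length $1$. We prove that there are no others. The method is to thicken $X$ by spaces of homotopy cardinality $1$. This leaves the section coefficients unchanged, but records each edge in the homotopy groups of its interval.

The thickening also shows that an incidence coalgebra can come from many decomposition spaces with different intervals. For the Lawvere--Menni coalgebra this cannot happen as long as the intervals remain discrete. We show that its section coefficients determine every interval as a category, and that they force every automorphism of every interval to be present in the decomposition space. So the existence theorem has a uniqueness counterpart.

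Both results concern the basis. Without it there is no difference between $\HH$ and $\LL\otimes\Q$: each is isomorphic to the Hopf algebra $\QSym$ of quasisymmetric functions, and for $\LL$ this holds already over $\Z$.

\subsection*{Related work}

It was conjectured in \cite{GKT} that the space of cULF maps $X\to\MI$ is contractible. Forero~\cite{Forero} proved a locally discrete case, and Hackney and Kock~\cite{HK} describe consequences of the conjecture. We neither use nor address it: our homomorphisms are not assumed to come from cULF maps, and those of the main theorem in general do not. They come from spans with one relatively Segal leg and one cULF leg. Both functorialities are in \cite{GKT}. Hackney, Kock and Steinebrunner~\cite{HKS} use such spans to lift the Aguiar--Bergeron--Sottile universal property of $\QSym$~\cite{ABS} to decomposition spaces.

Several of our tools have classical models. Section~\ref{sec:products} adapts to $\infty$-categorical intervals the refinement theorem of Hashimoto~\cite{Hashimoto} for posets, which Ulusoy and Haucourt~\cite{UH} extended to loop-free categories; the discrete case of that section is covered by their work. In Section~\ref{sec:rigid} arrows are made recognisable by attaching auxiliary objects, in the manner of Frucht~\cite{Frucht}. Section~\ref{sec:qsym} uses the unital infinitesimal relation of Loday and Ronco~\cite{LR}, which Foissy, Malvenuto and Patras~\cite{FMP} applied to joins of finite spaces. It also uses a back-and-forth argument patterned on Iwasawa's characterisation of free profinite groups~\cite{Iwasawa}. The resulting isomorphism is not Ehrenborg's homomorphism from graded posets to $\QSym$~\cite{Ehrenborg}, which has a large kernel.

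\subsection*{Summary by section}

Section~\ref{sec:prelim} recalls what we need from \cite{GKT}. In Section~\ref{sec:products} we determine the product decompositions of a M\"obius interval, and deduce that $\MI$ is symmetric monoidal and free in each degree.

Section~\ref{sec:embed} contains the main theorem. For a monoidal M\"obius decomposition space $X$, let $\Lambda(X)$ be the largest commutative quotient of the monoid $\pi_0X_1$ in which the degenerate edges are trivial and all edges of length $1$ are equal. Every based bialgebra homomorphism to $\HH$ factors through $\Lambda(X)$.

\medskip\noindent
{\bf Theorem~\ref{thm:main}.} {\em If $\Lambda(X)$ is countable, there is a based bialgebra homomorphism $C(X)\to\HH$ which is injective on $\Lambda(X)$.}

\medskip\noindent
{\bf Corollary~\ref{cor:coalg}.} {\em For every M\"obius decomposition space $X$ with $\pi_0X_1$ countable, there is a based coalgebra homomorphism $C(X)\to\HH$ which is injective on edges of length at least $2$.}

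\medskip
In Section~\ref{sec:rigid} we turn to the decomposition space $\MI^{(0)}$ of discrete intervals, whose incidence coalgebra is $\HH^{(0)}=\LL\otimes\Q$.

\medskip\noindent
{\bf Theorems~\ref{thm:rigid} and \ref{thm:unique}.} {\em The identity is the only based coalgebra endomorphism of $\HH^{(0)}$. If $X$ is M\"obius with discrete intervals, then any based isomorphism $C(X)\cong\HH^{(0)}$ is induced by the classifying map $X\to\MI^{(0)}$, and this map then has connected fibres.}

\medskip\noindent
Both assertions fail once groupoids are allowed in place of sets (\ref{nonrigid}). In Section~\ref{sec:qsym} we forget the basis.

\medskip\noindent
{\bf Theorem~\ref{thm:qsym}.} {\em There are isomorphisms of Hopf algebras $\LL\cong\QSym$ and $\HH\cong\QSym\otimes\Q$ which respect the zeta and M\"obius functions.}

\setcounter{section}{-1}
\section{Preliminaries on M\"obius intervals}\label{sec:prelim}

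The facts quoted in this section are from \cite{GKT}; see also \cite{GKT2,GKT3}.

\begin{para}{Spaces and cardinality.}
A space ($\infty$-groupoid) $S$ is \emph{finite} if it has finitely many components, each with finitely many nontrivial homotopy groups, all of them finite. Its cardinality is
$$|S|=\sum_{x\in\pi_0S}\ \prod_{i>0}|\pi_i(S,x)|^{(-1)^i}.$$
Cardinality is multiplicative in fibre sequences with connected base.
\end{para}

\begin{para}{M\"obius decomposition spaces.}
A \emph{decomposition space} is a simplicial space $X$ taking generic-free (active-inert) pushouts to pullbacks. By cancellation of pullbacks it is enough to require that the maps
\begin{equation}\label{eq:subdiv}
X_{i+k+j}\longrightarrow X_{i+1+j}\times_{X_1}X_k \qquad (i,j,k\geq0)
\end{equation}
be equivalences. If $\rho$ is sent to $(\sigma,\tau)$, with common edge $e$, we say that $\rho$ arises from $\sigma$ by \emph{subdividing} the principal edge $e$ by $\tau$. A simplicial map is \emph{cULF} if it is cartesian on generic maps. A \emph{monoidal} decomposition space is a monoid object whose structure maps are cULF.

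We call $X$ \emph{M\"obius} if $s_0:X_0\to X_1$ is a monomorphism, the components of $X_1$ are finite, and for each edge $a$ the nondegenerate simplices with long edge $a$ form a finite space. Their greatest dimension is the \emph{length} $\ell(a)$. In this case a simplex is nondegenerate precisely when all its principal edges are, and its long edge is degenerate precisely when all its principal edges are degenerate.
\end{para}

\begin{para}{Intervals.}
A \emph{M\"obius interval}, or just \emph{interval}, is an $\infty$-category $A$ with an initial object $\bot$ and a terminal object $\top$, in which the space of all chains of non-invertible arrows is finite. We regard it as a Rezk complete Segal space. If a composite in $A$ is invertible, then so are its factors.

Each edge $a$ of a M\"obius decomposition space $X$ has an interval $I(a)$, where $I(a)_n$ is the fibre of the long-edge map $X_{n+2}\to X_1$ over $a$. There is a cULF map $I(a)\to X$ sending $\bot\to\top$ to $a$. Simplices of $X$ with long edge $a$ therefore correspond to chains from $\bot$ to $\top$ in $I(a)$. Any cULF map induces equivalences on intervals. The \emph{subintervals} of $A$ are the intervals $I(g)$ of its arrows; in particular $I(\bot\to x)\simeq A_{/x}$ and $I(x\to\top)\simeq A_{x/}$.

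Let $\MI_n$ be the space of intervals $A$ equipped with an endpoint-preserving functor $[n]\to A$. Then $\MI$ is a M\"obius decomposition space, and $a\mapsto I(a)$ extends to the cULF \emph{classifying map} $X\to\MI$.
\end{para}

\begin{para}{Incidence coalgebras.}
The coalgebra $C(X)$ is the $\Q$-vector space with basis $\pi_0X_1$. Its counit $\varepsilon$ is the indicator function of the degenerate edges, and
$$\Delta(a)=\sum_{x\in\pi_0I(a)_0}|I(a)_{0,x}|\; d_2x\otimes d_0x ,$$
where $I(a)_{0,x}$ is the component of $x$. The zeta function $\zeta$ is $1$ on the basis, and the M\"obius function $\mu$ is its convolution inverse. A cULF map induces a based homomorphism. If $X$ is monoidal then $C(X)$ is a bialgebra.

Any based homomorphism respects $\zeta$ and $\varepsilon$. It therefore respects $\mu$ and the numbers $|I(a)_n|=\zeta^{*(n+2)}(a)$. It also respects length, since $\ell(a)$ is the largest $r$ with $(\zeta-\varepsilon)^{*r}(a)\neq0$.
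\end{para}

\begin{para}{The Hopf algebra of intervals.}\label{H}
Cartesian product of intervals makes $\HH=C(\MI)$ a commutative bialgebra. Length is additive on products, and the only intervals of length $0$ and $1$ are $[0]$ and $[1]$. So $\HH$ is connected for the length filtration, and is a Hopf algebra. Its basis is countable. Indeed, an interval is determined by its nondegenerate simplices, which form a finite diagram of finite spaces; there are countably many finite spaces, and their mapping spaces are finite.

Call $A$ \emph{$n$-truncated} if all the spaces $A_k$ are. Such intervals are closed under subintervals and products, so they give a decomposition space $\MI^{(n)}\subset\MI$ and a Hopf subalgebra $\HH^{(n)}\subset\HH$. The $0$-truncated or \emph{discrete} intervals are the finite categories with initial and terminal objects and no cycle of non-identity arrows. Their $\Z$-span is the Lawvere--Menni Hopf algebra $\LL$.
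\end{para}

\section{Products of intervals}\label{sec:products}

\begin{para}{Decompositions.}
A \emph{decomposition} of an interval $A$ is a tuple of functors $p_i:A\to A_i$ to intervals which together give an equivalence $A\simeq A_1\times\dots\times A_k$. The decompositions form the fibre $D_k(A)$ of the product map $(\MI_1)^k\to\MI_1$. Given one, let $z_i$ be the object with $\top$ in position $i$ and $\bot$ elsewhere. For any object $z$, write $A_{\leq z}$ for the full subcategory of objects admitting an arrow to $z$.
\end{para}

\begin{lemma}\label{lem:D}
The space $D_k(A)$ is discrete. The assignment $(p_i)\mapsto(z_i)$ identifies it with the set of $k$-tuples in $\pi_0A_0$ such that
\begin{enumerate}
\item $z_i$ is terminal in $A_{\leq z_i}$ for each $i$;
\item every tuple in $\prod_iA_{\leq z_i}$ has a coproduct in $A$, and the coproduct functor $\prod_iA_{\leq z_i}\to A$ is an equivalence.
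\end{enumerate}
\end{lemma}

\begin{proof}
The projection $p_i$ has a fully faithful left adjoint, which inserts $\bot$ in the other positions. Its essential image is $A_{\leq z_i}$, because every arrow into $\bot$ is invertible. This gives (1) and (2), and shows that $p_i$ is determined by $z_i$, as the coreflection onto $A_{\leq z_i}$. Precomposition with a coreflection is fully faithful on functor categories, by the dual of \cite[5.2.7.12]{HTT}. So $p_i$, as an object under $A$, has contractible automorphism space, and $D_k(A)$ is discrete. Conversely, given (1) and (2), each $A_{\leq z_i}$ is an interval, and the inverse of the coproduct functor is a decomposition with the prescribed $z_i$.
\end{proof}

Call an interval \emph{prime} if it has positive length and is not a product of two intervals of positive length. By induction on length, every interval is a finite product of primes.

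\begin{prop}\label{prop:refine}
Let $A$ be a product of primes indexed by a set $\Pi$. Then grouping the factors gives a bijection from the set of maps $\Pi\to\{1,\dots,k\}$ to $D_k(A)$. In particular the prime factors are unique, and any two decompositions have a common refinement.
\end{prop}

\begin{proof}
The claim is clear when $\Pi$ has at most one element, so it suffices to show that $D_k(B)\times D_k(C)\to D_k(B\times C)$ is bijective. We have $(B\times C)_{\leq(b,c)}=B_{\leq b}\times C_{\leq c}$, and terminal objects and coproducts are computed coordinatewise. A product of two functors with nonempty domains has each of them as a retract, so it is an equivalence precisely when both are. Hence a tuple $(b_i,c_i)$ satisfies the conditions of Lemma~\ref{lem:D} if and only if $(b_i)$ and $(c_i)$ do.
\end{proof}

\begin{cor}\label{cor:free}
Cartesian product makes $\MI$ a symmetric monoidal decomposition space, and $\MI_n$ is the free $E_\infty$-space on the $n$-simplices with prime long edge. The algebras $\HH$, $\HH^{(n)}$ and $\LL$ are polynomial on the prime intervals they contain.
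\end{cor}

\begin{proof}
By its construction in \cite{GKT}, $\MI$ is the levelwise maximal subgroupoid of the simplicial $\infty$-category of intervals under $[n]$. These $\infty$-categories have finite products, and the simplicial operators preserve them, so $\MI$ is a simplicial $E_\infty$-space \cite[2.4.1.9]{HA}. The structure maps are cULF because the fibre of $\MI_n\to\MI_1$ over $A$, the space of chains from $\bot$ to $\top$, preserves products in $A$.

Let $A$ have $m$ prime factors. By Proposition~\ref{prop:refine}, its decompositions into primes form a $\Sigma_m$-torsor, whose homotopy quotient is contractible. This is freeness in degree $1$, and the other degrees follow by pulling back along $\MI_n\to\MI_1$. For the last assertion, note that the factors of an interval are subintervals.
\end{proof}

\section{The embedding theorem}\label{sec:embed}

Throughout this section $X$ is a M\"obius decomposition space.

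\begin{para}{Inflations.}
Let $\simp_{/X}$ be the $\infty$-category of simplices of $X$. A presheaf $T$ on $\simp_{/X}$ is the same as a simplicial map $W\to X$, with fibre $T(\sigma)$ over $\sigma$. We call $T$ an \emph{inflation} if
\begin{enumerate}
\item every $T(\sigma)$ is finite of cardinality $1$;
\item $T$ is connected on edges, and contractible on vertices and on degenerate edges;
\item whenever $\rho$ arises from $\sigma$ by subdividing $e$ by $\tau$, the map $T(\rho)\to T(\sigma)\times_{T(e)}T(\tau)$ is an equivalence.
\end{enumerate}
By (2), each edge $a$ has a lift $\tilde a\in W_1$, unique up to equivalence.
\end{para}

\begin{lemma}\label{lem:inflate}
For an inflation $T$, the simplicial space $W$ is a M\"obius decomposition space, and $f_T(a):=I(\tilde a)$ defines a based coalgebra homomorphism $C(X)\to\HH$. The fibre of $f_T(a)_n\to I(a)_n$ over $\sigma\in X_{n+2}$ is the fibre of $T(\sigma)\to T(a)$.
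\end{lemma}

\begin{proof}
The map \eqref{eq:subdiv} for $W$ lies over the one for $X$, and is an equivalence on fibres by (3). So $W$ is a decomposition space. By (2), $s_0:W_0\to W_1$ is the inclusion of the components lying over degenerate edges. Hence a simplex of $W$ is nondegenerate exactly when its image is.

Consider the map from simplices with long edge $\tilde a$ to simplices with long edge $a$. Its fibre over $\sigma$ is the fibre of $T(\sigma)\to T(a)$. As $T(a)$ is connected, this fibre is finite of cardinality $1$. The components of $W_1$ are also finite, so $W$ is M\"obius. Moreover each component of $I(a)_0$ has the same cardinality as its preimage in $I(\tilde a)_0$. So $a\mapsto\tilde a$ is an isomorphism of coalgebras $C(X)\cong C(W)$, and $f_T$ is its composite with the homomorphism induced by the classifying map of $W$.
\end{proof}

\begin{para}{Labels.}
From here until the end of the proof of Theorem~\ref{thm:main}, $X$ is monoidal. Since the multiplication is cULF, we have $I(a\otimes b)\simeq I(a)\times I(b)$, compatibly with the maps to $X$.

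Let $\lambda:\pi_0X_1\to\Lambda=\Lambda(X)$ be the universal homomorphism to a commutative monoid which sends degenerate edges to $1$ and is constant on edges of length $1$. Length descends to $\Lambda$. By \ref{H}, so does every based bialgebra homomorphism $C(X)\to\HH$. The \emph{label} $\lambda(g)$ of an arrow $g$ of $I(a)$ is the class of its image in $X$.
\end{para}

\begin{para}{The factors of an edge.}\label{factors}
Call a decomposition $I(a)\simeq\prod_iA_i$ \emph{admissible} if there are functions $\lambda_i:\pi_0(A_i)_1\to\Lambda$, equal to $1$ on invertible arrows, such that
$$\lambda(g_1,\dots,g_k)=\lambda_1(g_1)\cdots\lambda_k(g_k).$$
Then $\lambda_i(g_i)$ is the label of the arrow with $g_i$ in position $i$ and $\id_\bot$ elsewhere. Expanding this label by means of a second admissible decomposition shows that the common refinement of the two is admissible. By Proposition~\ref{prop:refine} there is therefore a finest admissible decomposition into nontrivial factors,
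$$I(a)\simeq\prod_{p\in P(a)}A_p .$$
The finite set $P(a)$ is functorial in $a\in X_1$, and is empty exactly when $a$ is degenerate. We label its elements by $\lambda(p):=\lambda_p(\bot\to\top)$, so that $\lambda(a)=\prod_p\lambda(p)$.

Call $a$ \emph{irreducible} if $P(a)$ is a singleton, and let $\Lambda^\circ\subset\Lambda$ be the set of classes of irreducible edges. The arrow with $\bot\to\top$ in position $p$ and $\id_\bot$ elsewhere has interval $A_p$, labelled by $\lambda_p$. Its image in $X$ is irreducible, for otherwise the decomposition could be refined. Hence every $\lambda(p)$ lies in $\Lambda^\circ$, and $\Lambda^\circ$ generates $\Lambda$.

The decomposition $I(a\otimes b)\simeq I(a)\times I(b)$ is admissible, and its admissible refinements are the products of admissible decompositions of $I(a)$ and of $I(b)$. Thus, as labelled sets,
\begin{equation}\label{eq:sum}
P(a\otimes b)=P(a)\sqcup P(b).
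\end{equation}
\end{para}

\begin{para}{The factors of a simplex.}\label{r}
For a simplex $\sigma$ with principal edges $e_1,\dots,e_n$ and long edge $a$, put
$$P(\sigma):=P(e_1)\sqcup\dots\sqcup P(e_n).$$
Lift $\sigma$ to a chain $g^1,\dots,g^n$ from $\bot$ to $\top$ in $I(a)=\prod_pA_p$. The decomposition $I(e_i)\simeq\prod_pI(g^i_p)$ is admissible, so each element of $P(e_i)$ is a factor of $I(g^i_p)$ for a unique $p$. This defines a map
$$r_\sigma:P(\sigma)\to P(a),$$
natural in $\sigma$ and compatible with \eqref{eq:sum}. It has three further properties.
\begin{enumerate}
\item It is surjective, since for each $p$ some $g^i_p$ is non-invertible.
\item If $r_\sigma^{-1}(p)=\{p'\}$, then $\lambda(p')=\lambda(p)$. Indeed, only one $g^i_p$ is then non-invertible. It must be the arrow $\bot\to\top$ of $A_p$, and $p'$ is the whole of $I(g^i_p)\simeq A_p$.
\item If $\rho$ arises from $\sigma$ by subdividing $e_i$ by $\tau$, then $r_\rho$ equals $r_\sigma r_\tau$ on $P(\tau)$, and $r_\sigma$ elsewhere. Indeed, $I(e_i)\to I(a)$ is the product of the functors $I(g^i_p)\to A_p$. So for an arrow $h$ of $I(e_i)$, the decomposition of $I(h)$ indexed by $P(a)$ is obtained from the one indexed by $P(e_i)$ by grouping along $r_\sigma$.
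\end{enumerate}

Now let $\alpha:[m]\to[n]$ be monotone. The principal edges of $\alpha^*\sigma$ are the long edges of $m$ consecutive parts of $\sigma$. The maps $r$ of these parts give a surjection from a subset of $P(\sigma)$ onto $P(\alpha^*\sigma)$. Define a partial map $P(\alpha^*\sigma)\rightharpoonup P(\sigma)$ by sending an element to its preimage when this is unique, and leaving it undefined otherwise.
\end{para}

\begin{lemma}\label{lem:functor}
This makes $P$ a functor from $\simp_{/X}$ to the category of $\Lambda^\circ$-labelled finite sets and label-preserving partial maps.
\end{lemma}

\begin{proof}
Labels are preserved by \ref{r}(2). The target is an ordinary category and the construction is natural in $\sigma$, so only composition needs checking. By \ref{r}(3) the surjections compose. A fibre of a composite of two surjections is a singleton exactly when the fibres at both stages are singletons, so the partial maps compose too.
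\end{proof}

\begin{para}{The inflation.}\label{T}
Suppose a prime number $q_t$ is given for each $t\in\Lambda^\circ$. The pointed connected space
$$K_t:=K(\Z/q_t,1)\times K(\Z/q_t,2)$$
has cardinality $q_t^{-1}q_t=1$. Put
$$T(\sigma):=\prod_{p\in P(\sigma)}K_{\lambda(p)} .$$
A partial map acts contravariantly on such products: it copies coordinates where it is defined, and inserts base points elsewhere. This is strictly functorial, so $T$ is a presheaf on $\simp_{/X}$ by Lemma~\ref{lem:functor}.
\end{para}

\begin{lemma}\label{lem:mult}
The presheaf $T$ is an inflation, and $f_T$ is a bialgebra homomorphism.
\end{lemma}

\begin{proof}
Conditions (1) and (2) are clear. In the situation of (3), let $R$ be the product of the values of $T$ on the principal edges of $\sigma$ other than $e$. Then $T(\rho)=R\times T(\tau)$ and $T(\sigma)=R\times T(e)$. The map between them is $\id_R$ times the map $T(\tau)\to T(e)$, which gives (3).

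By \eqref{eq:sum} we have $T(\sigma\otimes\tau)=T(\sigma)\times T(\tau)$, as presheaves on $\simp_{/X\times X}$. So $W\times W$ is the pullback of $W$ along the multiplication of $X$. The resulting map $W\times W\to W$ is a pullback of a cULF map, hence cULF. It therefore induces equivalences $f_T(a)\times f_T(b)\simeq f_T(a\otimes b)$. The unit is a degenerate edge, and is sent to $[0]$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be a monoidal M\"obius decomposition space. There is a based bialgebra homomorphism $f:C(X)\to\HH$ such that
$$f(a)=f(b)\iff\lambda(a)=\lambda(b)$$
if and only if $\Lambda(X)$ is countable.
\end{theorem}

\begin{proof}
Countability is necessary by \ref{H}. For the converse we take $f=f_T$, with suitable primes.

Choose an irreducible edge $a_t$ in each class $t\in\Lambda^\circ$. As $x$ runs over the nondegenerate $2$-simplices with long edge $a_t$, finitely many labels occur in the sets $P(x)$, and all are shorter than $t$. Since $\Lambda^\circ$ is countable, it has an enumeration $t_1,t_2,\dots$ in which these labels always precede $t$. Write $a_i$ and $q_i$ for $a_{t_i}$ and $q_{t_i}$. Choose the primes to be distinct, and such that $q_j$ does not divide the order of any homotopy group of $I(a_i)_0$ for $i\leq j$.

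For an interval $A$, let $\nu_j(A)$ be the maximum, over the objects $x$, of the $q_j$-adic valuation of $|\pi_1(A_0,x)|$. This is additive on products. We claim that
\begin{equation}\label{eq:nu}
\nu_j(f(a_i))=0\ \text{ if } j>i, \qquad \nu_i(f(a_i))>0\ \text{ if }\ell(a_i)\geq2 .
\end{equation}
By Lemma~\ref{lem:inflate}, the fibre $F_x$ of $f(a_i)_0\to I(a_i)_0$ over $x$ is the fibre of $T(x)\to K_{t_i}$. The orders of its homotopy groups involve only $q_1,\dots,q_i$, so the long exact sequence gives the first claim.

If $\ell(a_i)\geq2$, choose $x$ nondegenerate. Then $P(x)$ has at least two elements, all lying over the single element of $P(a_i)$. So the map $T(x)\to K_{t_i}$ is constant, and $F_x\simeq T(x)\times\Omega K_{t_i}$. Thus $\pi_1F_x$ contains $\Z/q_i$. The kernel of the map from $\pi_1F_x$ to the fundamental group of $f(a_i)_0$ is the image of $\pi_2(I(a_i)_0,x)$, whose order is prime to $q_i$. This gives the second claim.

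We know that $f$ descends to $\Lambda$. Suppose that $\prod_it_i^{m_i}$ and $\prod_it_i^{n_i}$ have the same image. Then for every $j$,
$$\sum_i(m_i-n_i)\,\nu_j(f(a_i))=0 .$$
At most one $t_i$ has length $1$; its image is $[1]$, so it contributes nothing. If $m_j\neq n_j$ for some $t_j$ of length at least $2$, take the largest such $j$. By \eqref{eq:nu} the sum then has exactly one nonzero term, a contradiction. Comparing lengths shows that the exponents of the generator of length $1$ agree too.
\end{proof}

\begin{para}{Remark.}
Since $T(\sigma)=\prod_iT(e_i)$, the map $W\to X$ is relatively Segal, and it is an equivalence on vertices. So the homomorphism exists already at the objective level of \cite{GKT}, as pullback and pushforward along $X\leftarrow W\to\MI$.
\end{para}

\begin{para}{Examples.}
The decomposition spaces of simple graphs and of rooted forests are commutative under disjoint union, and have a single edge of length $0$ and a single edge of length $1$. So $\Lambda=\pi_0X_1$. Hence the chromatic Hopf algebra and the Butcher--Connes--Kreimer Hopf algebra embed in $\HH$, with each graph or forest going to a single interval. For the fat nerve of finite sets and surjections, $\Lambda$ is free commutative on the surjections $n\to1$ with $n\geq2$. We obtain a based embedding of the Fa\`a di Bruno Hopf algebra.
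\end{para}

\begin{cor}\label{cor:coalg}
For every M\"obius decomposition space $X$ with $\pi_0X_1$ countable, there is a based coalgebra homomorphism $C(X)\to\HH$ which is injective on edges of length at least $2$.
\end{cor}

\begin{proof}
The sum $Y=\coprod_{n\geq0}X^n$ is a monoidal M\"obius decomposition space, and the inclusion $X\to Y$ is cULF. The monoid $\pi_0Y_1$ is free on $\pi_0X_1$, so distinct edges of length at least $2$ remain distinct in $\Lambda(Y)$. Apply the theorem to $Y$.
\end{proof}

\begin{cor}
Let $C$ be a $\Q$-coalgebra with a countable basis which contains exactly one group-like element and at most one primitive element. The following are equivalent.
\begin{enumerate}
\item With its basis, $C$ is the incidence coalgebra of a M\"obius decomposition space.
\item With its basis, $C$ is the span of a family of M\"obius intervals closed under subintervals.
\end{enumerate}
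\end{cor}

\begin{proof}
Assume (1). Degenerate edges are group-like, so there is just one, and the edges of length $1$ are then primitive. The homomorphism of Corollary~\ref{cor:coalg} preserves length, so it is injective. Its image is a subcoalgebra spanned by intervals. These are closed under subintervals, because every subinterval of $A$ occurs in $(\Delta\otimes\id)\Delta(A)$ with positive coefficient.

Assume (2). The simplices of $\MI$ with long edge in the family form a simplicial subspace whose inclusion is cULF. This subspace is a M\"obius decomposition space with incidence coalgebra $C$.
\end{proof}

\begin{para}{Truncation.}
The spaces in \ref{T} are $2$-truncated. So if the intervals of $X$ are $n$-truncated, with $n\geq2$, all the homomorphisms above land in $\HH^{(n)}$. This is false for $n=0$. The two simple graphs on two vertices have length $2$ and four factorisations each, and the only discrete interval with these invariants is $[1]\times[1]$. For $n=1$ we have the following result for coalgebras with a grading. We do not know whether it holds without the grading, or for bialgebras.
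\end{para}

\begin{prop}
Suppose that $\pi_0X_1$ is countable, that the intervals of $X$ are $1$-truncated, and that $\ell(d_1x)=\ell(d_2x)+\ell(d_0x)$ for all $x\in X_2$. Then the homomorphism in Corollary~\ref{cor:coalg} can be chosen to land in $\HH^{(1)}$.
\end{prop}

\begin{proof}
For an edge $a$, let $E(a)$ be the finite set of pairs $(c,s)$ such that $c\in\pi_0X_1$ has length at least $2$, and $I(a)$ has an arrow $x\to y$ over $c$ with $\ell(\bot\to x)=s$. We think of $(c,s)$ as occupying the range $[s,s+\ell(c)]$.

Let $\sigma$ have principal edges $e_i$ and long edge $a$. Shifting $s$ by $\ell(e_1)+\dots+\ell(e_{i-1})$ embeds $E(e_i)$ in $E(a)$. The images are disjoint, since the ranges of the $e_i$ meet only at endpoints. Let $V(\sigma)$ be the complement of their union.

Shifting also maps $V(\alpha^*\sigma)$ into $V(\sigma)$. For suppose a shifted element came from $E(e_i)$. Its range would force $e_i$ to be part of a principal edge of $\alpha^*\sigma$, and the element would then not lie in $V(\alpha^*\sigma)$. So $V$ is a functor on $\simp_{/X}$. It is empty on vertices and edges, and $V(\rho)=V(\sigma)\sqcup V(\tau)$ for a subdivision. Hence
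$$T(\sigma):=\prod_{(c,s)\in V(\sigma)}\big(\Z/q_c\times K(\Z/q_c,1)\big)$$
is an inflation, for any primes $q_c$, and $f_T$ lands in $\HH^{(1)}$.

Enumerate the edges of length at least $2$ as $a_1,a_2,\dots$, so that each $a_i$ follows the other edges occurring in $E(a_i)$. Choose the primes as in the proof of Theorem~\ref{thm:main}. The fibres of $f_T(a_i)_0\to I(a_i)_0$ are the spaces $T(x)$. They involve only $q_1,\dots,q_i$, and they do involve $q_i$ when $x$ is nondegenerate, because then $(a_i,0)\in V(x)$. So \eqref{eq:nu} holds again, and the intervals $f_T(a_i)$ are distinct.
\end{proof}

\section{Rigidity of the Lawvere--Menni coalgebra}\label{sec:rigid}

In this section all intervals are discrete, except in \ref{nonrigid}. The \emph{size} $s(k)$ of an arrow $k$ is the number of objects of $I(k)$, that is, the number of its two-step factorisations. Sizes can be read off from the coalgebra. The plan is to place a given interval inside a larger one, in which enough arrows are determined by their sizes.

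\begin{para}{Adjoining factorisations.}
Let $C$ be an interval, $S$ a set of non-identity arrows, and $(N_h)_{h\in S}$ natural numbers. For each $h:u\to v$ in $S$, freely adjoin $N_h$ factorisations $u\to w\to v$ of $h$ through new objects $w$. The resulting category $C[N]$ contains $C$ as a full subcategory. For $c$ in $C$, and for a different new object $w'$ belonging to $h':u'\to v'$, we have
$$C[N](c,w)=C(c,u),\quad C[N](w,c)=C(v,c),\quad C[N](w,w')=C(v,u').$$
The only endomorphism of $w$ is the identity, and composition through $w$ inserts $h$. A cycle in $C[N]$ would give one in $C$, and the initial and terminal objects are unchanged. So $C[N]$ is an interval.
\end{para}

\begin{lemma}\label{lem:sizes}
Suppose $S$ is closed under pre- and postcomposition with arbitrary arrows of $C$. Then the $N_h$ can be chosen so that each $h\in S$ is the only arrow of its size in $C[N]$.
\end{lemma}

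\begin{proof}
An arrow $k$ of $C$ has size $s_C(k)+\sum_hN_h\,n(k,h)$ in $C[N]$. Here $s_C(k)$ is its size in $C$, and $n(k,h)$ counts the factorisations $k=g'hg$. We have $n(h,h)=1$, and otherwise $n(k,h)=0$ unless $k$ lies in $S$ and is longer than $h$ in $C$. So we can choose the $N_h$ in order of increasing length, making $s(h)$ exceed by at least $3$ the sizes of the arrows of $C$ outside $S$ and of those already treated.

A non-identity arrow with one or two new endpoints is given by an arrow $k$ of $C$. Its factorisations are those of $k$, together with one for each new endpoint, so its size is $s(k)+1$ or $s(k)+2$. Identities have size $1$. None of these is the size of an arrow in $S$.
\end{proof}

\begin{para}{The cylinder on an interval.}\label{cylinder}
Given an interval $A$, let $S$ be the set of non-identity arrows of $A\times[1]$ with target in $A\times\{1\}$. Put $B:=(A\times[1])[N]$, with $N$ as in the lemma. An arrow $g:x\to y$ of $A$ gives three arrows of $B$:
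$$g_0:(x,0)\to(y,0),\qquad g_1:(x,1)\to(y,1),\qquad \hat g:(x,0)\to(y,1).$$
Write $\eta_x$ for $\widehat{\id_x}$. Then $\hat g=g_1\eta_x$, and $g_0$ is the unique arrow with $\hat g=\eta_yg_0$. No new object maps to $A\times\{0\}$, so $I(g_0)\cong I(g)$.
\end{para}

\begin{theorem}\label{thm:rigid}
Every based coalgebra endomorphism $f$ of $\HH^{(0)}$ is the identity.
\end{theorem}

\begin{proof}
Fix an interval $A$, let $B$ be its cylinder, and put $B':=f(B)$. The terms of $(\Delta\otimes\id)\Delta(B)$ are indexed by the arrows $k$ of $B$, and have middle factor $I(k)$. So there is a bijection $k\mapsto k'$ from the arrows of $B$ to those of $B'$ with $I(k')\cong f(I(k))$. It preserves sizes. Hence for $h\in S$, the arrow $h'$ is the only one of its size in $B'$.

Let $k,h\in S$. In the equation $\Delta(I(k'))=(f\otimes f)\Delta(I(k))$, select the terms whose second factor has $s(h)$ objects. This gives:

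\smallskip
$(*)$ \emph{The arrows $u$ with $k=hu$ correspond bijectively to the arrows $\tilde u$ with $k'=h'\tilde u$, in such a way that $I(\tilde u)\cong f(I(u))$.}
\smallskip

\noindent
If $u\in S$, then $\tilde u=u'$ by comparison of sizes. So $(hu)'=h'u'$ for composable $h,u\in S$.

We construct a functor $\phi:A\to B'$. Let $\phi(x)$ be the source of $\eta_x'$. For $g:x\to y$, statement $(*)$ gives a unique arrow $\phi(g)$ with $\hat g'=\eta_y'\,\phi(g)$, and $I(\phi(g))\cong f(I(g))$. By uniqueness, $\phi$ preserves identities. If $g$ is not an identity then $g_1\in S$ and $\hat g'=g_1'\eta_x'$, so $\phi(g)$ has source $\phi(x)$. For a non-identity arrow $h:y\to z$ of $A$ we compute
$$\eta_z'\,\phi(h)\phi(g)=h_1'\,\eta_y'\,\phi(g)=h_1'\,\hat g'=(\widehat{hg})' .$$
By uniqueness again, $\phi(h)\phi(g)=\phi(hg)$.

Next we show that $\phi$ is injective. Let $t^x:x\to\top$ be the unique arrow of $A$, and put $t:=t^\bot$. Then $\hat t$ is the arrow from the initial to the terminal object of $B$, and its size is the number of objects of $B$. Since $B'$ has equally many objects, $\hat t'$ is the corresponding arrow of $B'$. In particular the target of $\eta_\top'$ is terminal. So $(\widehat{t^x})'$ is the unique arrow from $\phi(x)$ to the terminal object, and its size determines $x$. Thus $\phi$ is injective on objects. It follows that $\phi(g)$ determines $y$, hence $\hat g'=\eta_y'\phi(g)$, hence $g$.

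Each object of $A$ gives a factorisation of $\phi(t)$, so $\phi$ lifts to a functor $A\to I(\phi(t))\cong f(A)$. This functor is injective on arrows. As $A$ and $f(A)$ have the same number of arrows, it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:unique}
Let $X$ be a M\"obius decomposition space with discrete intervals, and let $\psi:\HH^{(0)}\to C(X)$ be a surjective based coalgebra homomorphism. Then $\psi$ is an isomorphism, and its inverse is induced by the classifying map $X\to\MI^{(0)}$. This map has connected fibres in every degree.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:rigid}, $\psi$ followed by $a\mapsto I(a)$ is the identity. This proves the first assertion, and shows that $X_1\to\MI^{(0)}_1$ is bijective on components. The target is a groupoid, so the fibres in degree $1$ will be connected if the map is surjective on fundamental groups. The other degrees then follow, because the map is cULF.

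So let $\theta$ be an automorphism of an interval $A$, and let $B$ and $N$ be as in \ref{cylinder}. An automorphism of $B$ preserves sizes, so it fixes all the arrows $\hat g$. It therefore fixes all the $g_0$, and restricts to the identity on $A\times\{0\}$.

Let $Q$ be the poset with least element $0$, greatest element $1$, and two incomparable elements $u,v$ between them. Form an interval $D$ from $A\times Q$ by adjoining factorisations. On $A\times\{0<u\}$ use the numbers $N$, and on $A\times\{0<v\}$ use their transport along $\theta\times[1]$. Put $m=(\top,0)$, $m_u=(\top,u)$ and $m_v=(\top,v)$. Then $D_{/m}=A$. The slices $D_{/m_u}$ and $D_{/m_v}$ are copies of $B$, related by an isomorphism which restricts to $\theta$ on $A\times\{0\}$. By the previous paragraph, \emph{every} isomorphism $D_{/m_u}\cong D_{/m_v}$ restricts to $\theta$.

Some edge of $X$ has interval $D$, so there is a cULF map $D\to X$. Let $\tau_u,\tau_v\in X_2$ be the images of the chains $\bot\to m\to m_u$ and $\bot\to m\to m_v$. They share their first edge $a$, and $I(a)\cong A$. Their long edges have isomorphic intervals, and so are joined by a path $\gamma$ in $X_1$. This path induces an isomorphism $D_{/m_u}\cong D_{/m_v}$, which restricts to $\theta$ and in particular sends $m$ to $m$. So $\gamma$ lifts to a path in $X_2$ from $\tau_u$ to $\tau_v$. Applying $d_2$ gives a loop at $a$. The identification $I(d_2\tau)\cong I(d_1\tau)_{/\tau}$ is natural in $\tau$ and in cULF maps, so this loop acts on $I(a)$ as $\theta$.
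\end{proof}

\begin{cor}
No M\"obius decomposition space which is a simplicial set has the Lawvere--Menni coalgebra, with its basis, as incidence coalgebra. Up to equivalence, $\MI^{(0)}$ is the only one which is a simplicial groupoid with discrete intervals, and in which the automorphisms of each edge act faithfully on its interval.
\end{cor}

\begin{proof}
For the first claim, note that $[1]\times[1]$ has a nontrivial automorphism. For the second, $X_1\to\MI^{(0)}_1$ is faithful with connected fibres, hence an equivalence. A cULF map which is an equivalence in degree $1$ is an equivalence.
\end{proof}

\begin{para}{Discreteness is necessary.}\label{nonrigid}
In any M\"obius decomposition space, let $V(\sigma)$ be the set of gaps between consecutive nondegenerate principal edges of $\sigma$. A monotone map $\alpha$ sends gaps of $\alpha^*\sigma$ to gaps of $\sigma$, and $V(\rho)=V(\sigma)\sqcup V(\tau)$ for a subdivision. So $T(\sigma)=G^{V(\sigma)}$ is an inflation, where $G=\Z/2\times K(\Z/2,1)$.

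Applied to $\MI^{(n)}$ with $n\geq1$, or to $\MI$, it gives a based endomorphism which replaces the midpoint of $[2]$ by $G$. Hence $\HH^{(n)}$ is rigid exactly when $n=0$. Applied to $\MI^{(0)}$, it gives a simplicial groupoid with incidence coalgebra $\HH^{(0)}$ whose intervals are not all discrete.
\end{para}

\section{Concatenation and quasisymmetric functions}\label{sec:qsym}

For a bialgebra $K$, let $K_+$ be the kernel of the counit. For $u\in K_+$ put $\delta u=\Delta u-u\otimes1-1\otimes u$. A \emph{cocycle} is an element $z\in K_+\otimes K_+$ with $(\delta\otimes\id)z=(\id\otimes\delta)z$.

\begin{para}{Concatenation.}
For intervals $A$ and $B$ of positive length, let $A\vee B$ be the join $(A\smallsetminus\top)\star B$. This is an associative operation on intervals, and it preserves truncation levels. The objects of $A\vee B$ other than its endpoints are of three kinds. An inner object $x$ of $A$ has slice $A_{/x}$ and coslice $A_{x/}\vee B$. An inner object $y$ of $B$ has slice $A\vee B_{/y}$ and coslice $B_{y/}$. The initial object of $B$ has slice $A$ and coslice $B$. Writing $\delta u=\sum u'\otimes u''$, we obtain the Loday--Ronco relation
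\begin{equation}\label{eq:LR}
\delta(u\vee v)=\sum u'\otimes(u''\vee v)+\sum(u\vee v')\otimes v''+u\otimes v .
\end{equation}
The same relation holds in $\QSym$, which we take over $\Z$. There $\Delta$ deconcatenates the compositions indexing the monomial basis, and $\vee$ concatenates them.
\end{para}

The next lemma is a form of the Loday--Ronco cofreeness theorem. We include the proof, as we need it over $\Z$.

\begin{lemma}\label{lem:cocycle}
In $\LL$, $\HH^{(n)}$, $\HH$ and $\QSym$, every cocycle is of the form $\delta y$.
\end{lemma}

\begin{proof}
Let $z_2$ be a cocycle, and obtain $z_{k+1}$ from $z_k$ by applying $\delta$ to one tensor factor. By the cocycle condition and coassociativity, the choice of factor does not matter. Since $\delta$ lowers length (or degree), $z_k=0$ for large $k$. Let $m_k$ denote $k$-fold concatenation, and put $c_k=\sum_{0<i<k}(m_i\otimes m_{k-i})z_k$. Iterating \eqref{eq:LR} gives $\delta m_kz_k=c_k+c_{k+1}$. So $y=\sum_{k\geq2}(-1)^km_kz_k$ satisfies $\delta y=c_2=z_2$.
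\end{proof}

\begin{para}{Saturated bialgebras.}
Let $K$ be a commutative bialgebra over a commutative ring $R$, and let $\chi:K\to R$ be an algebra homomorphism. Call $(K,\chi)$ \emph{saturated} if every cocycle is of the form $\delta y$, and $K$ is a polynomial algebra on elements $x_1,x_2,\ldots\in K_+$ such that
\begin{enumerate}
\item $\delta x_n\in K_{n-1}\otimes K_{n-1}$, where $K_n:=R[x_1,\dots,x_n]$;
\item infinitely many of the $x_n$ are primitive;
\item $\chi(x_1)=1$.
\end{enumerate}
Note that $x_1$ is primitive by (1).
\end{para}

\begin{prop}\label{prop:saturated}
For any two saturated pairs $(K,\chi)$ and $(K',\chi')$ over $R$, there is a bialgebra isomorphism $\phi:K\to K'$ with $\chi'\phi=\chi$.
\end{prop}

\begin{proof}
Call a sub-bialgebra $E\subset K$ \emph{good} if it contains $x_1$ and some $K_N$ is a polynomial extension $E[y_1,\dots,y_m]$, where $y_j\in K_+$ and $\delta y_j\in E[y_1,\dots,y_{j-1}]^{\otimes2}$. The same then holds for all larger $N$, and $E[y_1]$ is again good. We consider isomorphisms $\phi:E\to E'$ between good sub-bialgebras which satisfy $\chi'\phi=\chi$. One such is $R[x_1]\cong R[x_1']$.

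We claim that any such $\phi$ extends to another with domain $E[y_1]$. The element $(\phi\otimes\phi)\delta y_1$ is a cocycle, so it equals $\delta w$ for some $w\in K'_+$. Choose $M$ such that $x'_M$ is primitive, $w\in K'_{M-1}$, and $K'_{M-1}=E'[y'_1,\dots,y'_r]$ as in the definition of good. Put
$$y':=w+x'_M+c\,x'_1,$$
with $c\in R$ chosen so that $\chi'(y')=\chi(y_1)$. Then $\delta y'=(\phi\otimes\phi)\delta y_1$, and
$$K'_M=K'_{M-1}[y']=E'[y'][y'_1,\dots,y'_r]$$
is polynomial over $E'$. So $E'[y']$ is good, and $y_1\mapsto y'$ is the required extension.

By repeating this step we can make the domain contain any given $K_N$. By symmetry we can make the codomain contain any given $K'_N$. Alternate the two, and take the union.
\end{proof}

Let $\zeta_Q:\QSym\to\Z$ be evaluation at $(1,0,0,\dots)$.

\begin{theorem}\label{thm:qsym}
There is an isomorphism of Hopf algebras $\LL\cong\QSym$ over $\Z$ under which $\zeta$ corresponds to $\zeta_Q$, and hence $\mu$ to the convolution inverse of $\zeta_Q$. The same holds over $\Q$ for $\HH$ and for each $\HH^{(n)}$.
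\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cocycle} and Proposition~\ref{prop:saturated}, it remains to find suitable generators on both sides.

By Corollary~\ref{cor:free}, the algebras of intervals are polynomial on countably many primes. For a prime $A$, the element $\delta A$ involves finitely many primes, all shorter than $A$. So the primes can be enumerated to satisfy (1), starting with $x_1=[1]$ and $x_2=[2]$. For $k\geq3$, the poset $B_k$ of length $2$ with $k$ inner elements is prime, and $\delta B_k=k\,x_1\otimes x_1=k\,\delta x_2$. Replacing each $B_k$ by $B_k-kx_2$ achieves (2), and (3) is clear.

For $\QSym$ we use Hazewinkel's theorem \cite[Theorem~2.1]{Haz}: it is a polynomial ring over $\Z$ on homogeneous generators which include the elementary symmetric functions. We replace the latter by the Witt coordinates $w_1,w_2,\dots$ (see \cite[\S2.9]{GR}). These are homogeneous polynomial generators for the ring of symmetric functions, related to the primitive power sums by $p_n=\sum_{d\mid n}d\,w_d^{n/d}$. Listing all the generators by degree gives (1) and (3), with $x_1=w_1$.

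For a prime number $q$ we have $p_q=w_1^q+qw_q$, so $\delta w_q\in\Z[w_1]^{\otimes2}$. Divide the prime numbers into disjoint pairs $q<r$. For each pair choose integers $s,t$ with $qs-rt=1$, and replace $w_q$ and $w_r$ by
$$p_q+p_r=qw_q+rw_r+w_1^q+w_1^r\qquad\text{and}\qquad tw_q+sw_r .$$
This change of variables is invertible over $\Z[w_1]$. Put both new generators at the former position of $w_q$ in the list. Then (1) still holds, and the elements $p_q+p_r$ are primitive, which gives (2).
\end{proof}

\begin{para}{Remark.}
By \cite[Theorem~4.1]{ABS}, the pair $(\QSym\otimes\Q,\zeta_Q)$ is terminal among connected graded Hopf algebras of finite type equipped with a character. So $\HH$ admits a grading for which $(\HH,\zeta)$ is this terminal object. The grading depends on choices and is not given by length. In the same way $\HH^{(0)}$ and $\HH$ are isomorphic as Hopf algebras with a zeta function, whereas by \ref{thm:rigid} and \ref{nonrigid} they are not isomorphic as coalgebras with a basis.
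\end{para}

\end{document}
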